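\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A characterization of the elliptic operators with constant coefficients which admit Agmon's multiple layer potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout the paper $n$, $m$, $M$ are integers with
\[
n\ge 3\,,\qquad m\ge 1\,,\qquad M\ge 1\,,
\]
and $A$ is an $M\times M$ matrix of complex homogeneous polynomials of degree $2m$ such that
\[
\det A(\zeta)\ne0\qquad\forall\zeta\in\R^n\setminus\{0\}\,.
\]
We set $D\equiv-i\partial$ and $\mathbf L\equiv A(D)$, and we write $E$ for a fundamental solution of $\mathbf L$ (see Section \ref{prel}). The operator is \emph{scalar} if $M=1$. The Dirichlet data of a function $u$ on a boundary with \emph{inward} unit normal $\nu$ are $\gamma_hu\equiv(\nu\cdot D)^hu$, $0\le h\le m-1$.

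In 1957 Agmon \cite{Ag} solved the Dirichlet problem for scalar elliptic equations of higher order in the plane by means of multiple layer potentials. His method relies on special properties of the Poisson kernels of a half-plane, which fail in general when $n\ge3$. He conjectured that the method nevertheless works for some higher order equations in more than two variables, and he asked for a characterization of these equations (see \cite[p.~180]{Ag} and the account in \cite[\S1]{AMMM}).

Our purpose is to answer this question. Since it is not posed as a formal statement, we consider three ways of making it precise. The first requires that the Poisson kernels of the half-space $\{x\cdot\nu>0\}$ extend to solutions with a single pole.
\begin{itemize}
\item[(P)] There are $K_0,\dots,K_{m-1}\in C^\infty(\R^n\setminus\{0\},\C^{M\times M})$, with $\mathbf LK_j=0$ and $K_j(x)=O(|x|^{-N})$ at $0$ for some $N$, such that for all $f\in C_c^\infty(\nu^\perp,\C^M)$ the functions
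\[
u_j(x)\equiv\int_{\nu^\perp}K_j(x-y)f(y)\,d\sigma_y\,,\qquad x\cdot\nu>0\,,
\]
satisfy $\gamma_hu_j=\delta_{hj}f$.
\end{itemize}
The second concerns a bounded domain $\Omega$ of class $C^\infty$. A \emph{multiple layer potential} is an operator
\begin{equation}\label{ml}
\begin{split}
&\mathcal Df(x)\equiv\sum_{j=0}^{m-1}\int_{\partial\Omega}K_j(x,y)f_j(y)\,d\sigma_y\,,\\
&K_j(x,y)\equiv-i\sum_{|\alpha|\le2m-1-j}(D^\alpha E)(x-y)\,c_{j\alpha}(y)+R_j(x,y)\,,
\end{split}
\end{equation}
where the $c_{j\alpha}$ are arbitrary smooth matrix functions on $\partial\Omega$, and the $R_j$ are smooth on $\overline\Omega\times\partial\Omega$ and solve $\mathbf L_xR_j=0$. For scalar operators the bound on $|\alpha|$ is no restriction (see Remark \ref{order}). We require that $\mathcal D$ turn the Dirichlet problem into a Fredholm equation of the second kind.
\begin{itemize}
\item[(F)] For some multiple layer potential $\mathcal D$, the map $T:f\mapsto(\gamma_h\mathcal Df)_{h<m}$ differs from the identity by a compact operator on
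\[
\mathcal H\equiv\textstyle\bigoplus_{j=0}^{m-1}H^{m-1-j}(\partial\Omega,\C^M)\,.
\]
\end{itemize}
The third is the structure of the kernels found in \cite{AMMM} for $\Delta^m$.
\begin{itemize}
\item[(K)] There are even matrix functions $k_{\lambda\beta}\in C^\infty(\R^n\setminus\{0\})$, $|\lambda|=|\beta|=m-1$, homogeneous of degree $-n$, with
\[
\mathbf L[z_lk_{\lambda\beta}]=0\ \text{ in }\R^n\setminus\{0\}\quad(1\le l\le n)\,,\qquad\int_{\Sp^{n-1}}k_{\lambda\beta}\,d\sigma=\delta_{\lambda\beta}I\,,
\]
such that for each half-space $\Omega$ and each $F\in C_c^\infty(\R^n,\C^M)$ there is a smooth function $u$ on $\Omega$ with
\begin{equation}\label{cdn}
\partial^\lambda u(x)=\sum_{|\beta|=m-1}\int_{\partial\Omega}\nu(y)\cdot(x-y)\,k_{\lambda\beta}(x-y)\,\partial^\beta F(y)\,d\sigma_y\qquad\forall|\lambda|=m-1\,.
\end{equation}
\end{itemize}

In Theorem \ref{main} we prove that the three formulations have the same answer. For a scalar operator, each of them holds if and only if
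\begin{equation}\label{power}
A=Q^m\quad\text{for a complex quadratic form }Q\,.
\end{equation}
To obtain \eqref{power} it suffices to have (F) on a single domain, or (P) for a set of directions of positive measure. Thus, for instance, no multiple layer potential gives an equation of the second kind for $\sum_l\partial_l^4$ or for $\Delta(\Delta+\partial_n^2)$ in a ball.

The necessity of \eqref{power} is a special case of a result for systems. In Theorem \ref{split} we show that each of the three properties forces $A$ to split, after constant changes of the unknowns and of the equations, into blocks whose determinants are powers of quadratic forms. For second order systems we show in Theorem \ref{second} that the three properties are again equivalent to one another. In Corollary \ref{cubic} we determine the cubic elastic crystals which have them. We do not list all the admissible blocks when $M\ge2$ (see Remark \ref{last}).

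The closest earlier work is that of Andrade, D.~Mitrea, I.~Mitrea and M.~Mitrea \cite{AMMM}. They confirmed Agmon's conjecture by showing that $\Delta^m$ has property (K), and they used this to solve the Dirichlet problem in a wide class of rough domains. They also report a system, due to the last three authors, for which the method fails. We are not aware of an earlier characterization of the class. The kernels in our Proposition \ref{QK} are those of \cite{AMMM}, with $\Delta$ replaced by a complex second order operator. For $m=1$, property (K) amounts to the existence of a \emph{distinguished coefficient tensor} in the sense of Martell and the Mitreas \cite{MMMM} (see \cite[Proposition 1.2.1]{GHA}, restated in \cite[\S4]{Mar}). Scalar second order operators and the Lam\'e system of elasticity are known to have one.

Our proof decomposes the potentials into plane waves and evaluates them by residues, as in John \cite{Jo} and in Agmon, Douglis and Nirenberg \cite{ADN}. We then continue the residues analytically to complex frequencies. The geometric input is the double transitivity of monodromy, an idea which we take from the proof of the uniform position principle (cf.~\cite[Ch.~III, \S1]{ACGH}).

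Section \ref{prel} collects notation and classical facts. In Section \ref{ressec} we reduce (P), (F) and (K) to one identity for certain residue matrices $\Pi_a$. Section \ref{covsec} is about the covering spaces on which these matrices are continued, and Section \ref{splitsec} contains the splitting theorem. In Section \ref{kersec} we construct the kernels for $Q^m$. The characterization is completed in Section \ref{charsec}.

\section{Notation and classical facts}\label{prel}

The dot denotes the bilinear product of $\C^n$, and $\hat u(\zeta)\equiv\int e^{-ix\cdot\zeta}u\,dx$. If $\nu$ belongs to the unit sphere $\Sp^{n-1}$, then $\nu^\perp$ is the real hyperplane orthogonal to $\nu$ and $\nu^\perp_\C$ is its complexification. We write $x=y+t\nu$ and $\zeta=\xi+\tau\nu$, with $y$ and $\xi$ orthogonal to $\nu$. If $G$ is a rational function of $\tau$, we set
\[
\Res_\pm G\equiv\sum_{\pm\operatorname{Im}a>0}\Res_{\tau=a}G\,.
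\]
A root is called \emph{upper} or \emph{lower} according to the sign of its imaginary part. If $G$ has no real poles, then for $t>0$ one has, in the sense of distributions,
\begin{equation}\label{jordan}
\frac1{2\pi}\int_\R e^{it\tau}G(\tau)\,d\tau=i\Res_+\bigl(e^{it\tau}G\bigr)\,.
\end{equation}
We take for $E$ a tempered solution of $\mathbf LE=\delta_0I$. It is smooth outside the origin, and $\hat E=A^{-1}$ outside the origin.

Let $p$ be a homogeneous polynomial of degree $d$ with no zeros in $\R^n\setminus\{0\}$, and let $\xi\in\nu^\perp\setminus\{0\}$. Then $\tau\mapsto p(\xi+\tau\nu)$ has degree $d$ and no real roots. The set $\nu^\perp\setminus\{0\}$ is connected, and replacing $\xi$ by $-\xi$ changes the sign of the roots. Hence there are $d/2$ upper and $d/2$ lower roots, counted with multiplicity.

Since $A(\nu)$ is invertible, the solutions of the ordinary differential system
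\begin{equation}\label{ode}
A(\xi+\nu D_t)\varphi=0
\end{equation}
are parametrized by their derivatives of order at most $2m-1$ at $t=0$. The solution space is the direct sum, over the roots $a$ of $\det A(\xi+\tau\nu)$, of the spaces $V_a$ of solutions of the form $e^{iat}$ times a polynomial. The dimension of $V_a$ is the multiplicity of $a$. If $g$ is a vector function holomorphic near $a$, then
\begin{equation}\label{resfun}
t\mapsto\Res_{\tau=a}\,e^{it\tau}A(\xi+\tau\nu)^{-1}g(\tau)
\end{equation}
belongs to $V_a$, and it vanishes identically only if $A^{-1}g$ has no pole at $a$. We set $V_\pm\equiv\bigoplus_{\pm\operatorname{Im}a>0}V_a$ and $\gamma\varphi\equiv(D_t^h\varphi(0))_{h<m}\in\C^{mM}$.

We use the standard description of the traces of layer potentials (cf.~Seeley \cite{Se}, H\"ormander \cite[Theorem 18.2.17 and \S20.1]{Ho}).

\begin{lem}\label{trace}
Let $\Omega$ be a bounded domain of class $C^\infty$ or a half-space. Let $q(y,\zeta)\equiv\sum_{|\alpha|\le N}c_\alpha(y)\zeta^\alpha$ have smooth matrix coefficients on $\partial\Omega$, and let $q^0$ be its part of degree $N$. If $f\in C_c^\infty(\partial\Omega,\C^M)$, then
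\[
u(x)\equiv-i\sum_{|\alpha|\le N}\int_{\partial\Omega}(D^\alpha E)(x-y)c_\alpha(y)f(y)\,d\sigma_y\,,\qquad x\in\Omega\,,
\]
is smooth up to $\partial\Omega$. The map $f\mapsto\gamma_hu$ is a classical pseudodifferential operator of order $N-2m+h+1$ with principal symbol
\begin{equation}\label{symb}
\Res_+\ \tau^hA(\xi+\tau\nu(y))^{-1}q^0(y,\xi+\tau\nu(y))\,.
\end{equation}
If $\Omega$ is a half-space and the $c_\alpha$ are constant, then its full symbol is given by \eqref{symb} with $q$ in place of $q^0$.
\end{lem}

The last assertion follows from \eqref{jordan}, because a modification of $\hat E$ near the origin changes $E$ by a smooth function. We also need Bertini's theorem in the following form (cf.~Lazarsfeld \cite[Theorem 3.3.1]{La}).

\begin{lem}\label{bertini}
Let $X$ be an irreducible complex variety and let $\psi:X\to\mathbb P^N$ be a morphism. If $d<\dim\overline{\psi(X)}$, then $\psi^{-1}(\Lambda)$ is irreducible for all linear subspaces $\Lambda$ of codimension $d$ outside a proper algebraic subset of the Grassmannian.
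\end{lem}

\section{The residue matrices $\Pi_a$}\label{ressec}

We call $\nu\in\Sp^{n-1}$ an \emph{Agmon direction} if there are $M\times M$ matrices $q_0,\dots,q_{m-1}$ of polynomials, with $q_j$ homogeneous of degree $2m-1-j$, such that
\begin{equation}\label{agmon}
\Res_+\ \tau^h(A^{-1}q_j)(\xi+\tau\nu)=\delta_{hj}I\qquad\forall\xi\in\nu^\perp\setminus\{0\}\,,\ 0\le h,j\le m-1\,.
\end{equation}
Given such $q_j$, a vector $\xi\in\nu_\C^\perp$ and a root $a$ of $\det A(\xi+\tau\nu)$, we denote by $\Pi_a=\Pi_a(\xi)$ the $mM\times mM$ matrix with blocks
\[
(\Pi_a)_{hj}\equiv\Res_{\tau=a}\ \tau^h(A^{-1}q_j)(\xi+\tau\nu)\,.
\]
A change of variable in the residue gives
\begin{equation}\label{hom}
\Pi_{ca}(c\xi)_{hj}=c^{h-j}\,\Pi_a(\xi)_{hj}\qquad\forall c\in\C\setminus\{0\}\,.
\end{equation}

\begin{lem}\label{proj}
Let $\nu$ be an Agmon direction and $\xi\in\nu^\perp\setminus\{0\}$. Then
\begin{equation}\label{sums}
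\sum_{\operatorname{Im}a>0}\Pi_a=I=\sum_{\operatorname{Im}a<0}\Pi_a\,.
\end{equation}
The map $\gamma$ is an isomorphism from each of $V_+$ and $V_-$ onto $\C^{mM}$. Each $\Pi_a$ is a nonzero projection with range $\gamma V_a$, and $\Pi_a\Pi_b=0$ if $a\neq b$ are both upper or both lower.
\end{lem}
\begin{proof}
The first equality in \eqref{sums} is \eqref{agmon}. The second follows from the first at $-\xi$ and from \eqref{hom} with $c=-1$. By \eqref{resfun}, the columns of $\Pi_a$ lie in $\gamma V_a$. Hence $\gamma$ maps $V_\pm$ onto $\C^{mM}$. Since $\dim V_\pm=mM$, these maps are isomorphisms. Thus $\C^{mM}$ is the direct sum of the spaces $\gamma V_a$ with $a$ upper, and by \eqref{sums} the $\Pi_a$ are the associated projections. The same holds for the lower roots.
\end{proof}

We now relate the properties of the introduction to \eqref{agmon}.

\begin{prop}\label{reduce}
The following statements hold.
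\begin{enumerate}
\item[(i)] If {\rm(P)} holds for $\nu$, then $\nu$ is an Agmon direction.
\item[(ii)] If {\rm(F)} holds for one domain $\Omega$, then every direction is an Agmon direction.
\item[(iii)] If {\rm(K)} holds, then every direction is an Agmon direction.
\end{enumerate}
\end{prop}
\begin{proof}
(i) By the growth condition, $K_j$ extends to a distribution on $\R^n$. Then $\mathbf LK_j$ is supported at the origin and equals $-iq_j(D)\delta_0$ for a matrix polynomial $q_j$. By elliptic regularity, $K_j$ differs from $-iE*q_j(D)\delta_0$ by a smooth function. By Lemma \ref{trace}, the expression $\Res_+\tau^hA^{-1}q_j-\delta_{hj}I$ is the symbol of a smoothing operator. It is a finite sum of homogeneous functions of $\xi$, so each of these vanishes. The terms of degree $h-j$ give \eqref{agmon} for the part of $q_j$ of degree $2m-1-j$.

(ii) Let $q_j(y,\zeta)\equiv\sum_{|\alpha|=2m-1-j}c_{j\alpha}(y)\zeta^\alpha$. By Lemma \ref{trace}, the block $(h,j)$ of $T-I$ has order $h-j$ and principal symbol $\Res_+\tau^hA^{-1}q_j-\delta_{hj}I$. It is compact from $H^{m-1-j}$ to $H^{m-1-h}$ only if this symbol vanishes. So $\nu(y)$ is an Agmon direction for each $y\in\partial\Omega$. Since $\Omega$ is bounded, every unit vector occurs as $\nu(y)$.

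(iii) Fix $\nu$ and let $\Omega\equiv\{t>0\}$. The kernel $G\equiv(z\cdot\nu)k_{\lambda\beta}(z)$ is homogeneous of degree $1-n$ and solves $\mathbf LG=0$ outside the origin. Hence $\hat G=A^{-1}r$, where $r$ is a homogeneous matrix polynomial of degree $2m-1$. For $t>0$, the function $G(\cdot+t\nu)=t^{1-n}k_{\lambda\beta}(\nu+\cdot/t)$ is integrable on $\nu^\perp$. Its integral equals that of $k_{\lambda\beta}$ over a hemisphere, which is $\frac12\delta_{\lambda\beta}I$. Thus \eqref{cdn} gives
\begin{equation}\label{half}
\partial^\lambda u(\cdot+t\nu)\to\tfrac12\,\partial^\lambda F\quad\text{in }L^1(\nu^\perp)\text{ as }t\to0^+\,.
\end{equation}
Fix $j$ and $f\in C_c^\infty(\nu^\perp,\C^M)$, and choose $F$ equal to $(it)^jf(y)/j!$ for small $|t|$. For $e\in\nu^\perp$ let $w_e\equiv(e\cdot D)^{m-1}u$. By \eqref{cdn} and \eqref{jordan}, the Fourier transform of $w_e$ in $y$ is
\[
\bigl(\Res_+e^{it\tau}A^{-1}\rho_e\bigr)\hat f(\xi)\qquad(\xi\ne0)\,.
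\]
Here $\rho_e(\xi,\tau)$ is a matrix polynomial which does not depend on $f$, is homogeneous of degree $3m-2-j$, and has degree at most $2m-1$ in $\tau$.

Since $n\ge3$, we can choose linearly independent $e,e'\in\nu^\perp$. Let
\[
\rho\equiv(e'\cdot\xi)^{m-1}\rho_e-(e\cdot\xi)^{m-1}\rho_{e'}\,.
\]
The equality $(e'\cdot D)^{m-1}w_e=(e\cdot D)^{m-1}w_{e'}$ shows that $A^{-1}\rho$ has no upper poles for $\xi\in\nu^\perp\setminus\{0\}$. By homogeneity it has no lower poles. It tends to $0$ as $\tau\to\infty$, so $\rho=0$. As $e\cdot\xi$ and $e'\cdot\xi$ are coprime, we get $\rho_e=\frac12(e\cdot\xi)^{m-1}q_j$ with $q_j$ a homogeneous polynomial of degree $2m-1-j$. Finally, for $h\le m-1$,
\[
D_t^hw_e=(e\cdot D)^h\bigl[(e\cdot D)^{m-1-h}D_t^hu\bigr]\,.
\]
By \eqref{half}, the bracket tends to $\frac12\delta_{hj}(e\cdot D)^{m-1-h}f$ as $t\to0^+$. Taking Fourier transforms and dividing by $\frac12(e\cdot\xi)^{m-1}$, we obtain \eqref{agmon}.
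\end{proof}

\begin{rem}\label{order}
If $M=1$, one may allow derivatives of $E$ of any finite order in \eqref{ml} without changing (F). Suppose that $T$ is bounded on $\mathcal H$ and that $K_j$ involves a polynomial of degree greater than $2m-1-j$, with top part $q^0$. By Lemma \ref{trace}, $\Res_+\tau^hq^0/A=0$ for $h<m$. The sum of the principal parts of $q^0/A$ at the upper roots has a denominator of degree $m$ and is $O(\tau^{-m-1})$, so it vanishes. By homogeneity the same holds at the lower roots. Hence $A$ divides $q^0(y,\cdot)$. This part contributes nothing to $K_j(x,y)$ for $x\ne y$ and can be removed. One then iterates. In particular, (F) covers potentials which also involve tangential derivatives of the densities, since these can be integrated by parts.
\end{rem}

\section{The auxiliary covering spaces $Y_{ss'}$}\label{covsec}

Let $p_1,\dots,p_r$ be the distinct irreducible factors of $\det A$ over $\C$, and let $p\equiv p_1\cdots p_r$. The degree $d_s$ of $p_s$ is even, because $p_s$ has no zeros in $\R^n\setminus\{0\}$.

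Fix $\nu\in\Sp^{n-1}$. Let $\mathcal U$ be the set of $\xi\in\nu_\C^\perp$ for which $\tau\mapsto p(\xi+\tau\nu)$ has simple roots. Since $p$ is squarefree and $p(\nu)\ne0$, the set $\mathcal U$ is the complement of an algebraic hypersurface. So it is connected, and its real points are dense in $\nu^\perp$. For $1\le s,s'\le r$ we set
\[
Y_{ss'}\equiv\bigl\{(\xi,a,b)\in\mathcal U\times\C^2\,:\,p_s(\xi+a\nu)=0\,,\ p_{s'}(\xi+b\nu)=0\,,\ a\ne b\bigr\}\,.
\]
This is a finite unramified covering of $\mathcal U$. We also denote by $Z_s$ the set of $\xi\in\nu_\C^\perp$ such that every root of $p_s(\xi+\tau\nu)$ is a root of $(p/p_s)(\xi+\tau\nu)$. It is an algebraic cone, as it is defined by the condition that $p_s$ divide $(p/p_s)^{d_s}$ as a polynomial in $\tau$.

\begin{lem}\label{generic}
Every subset $\mathcal G$ of $\Sp^{n-1}$ of positive measure contains a direction $\nu$ for which all the $Y_{ss'}$ are connected and all the $Z_s$ have codimension at least two in $\nu_\C^\perp$.
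\end{lem}
\begin{proof}
Consider the three-dimensional real subspaces $W$ of $\R^n$. For almost all $W$, the restriction of $p$ to $W$ is squarefree and, by Lemma \ref{bertini}, the curves $X_s\equiv\{p_s=0\}$ in the plane $\mathbb P(W_\C)$ are irreducible. Here we use that a proper complex algebraic subset of the Grassmannian contains only a null set of real points. By Fubini's theorem, we can choose such a $W$ for which $\mathcal G\cap W$ has positive area. The curves $X_s$ are distinct and have degrees $d_s\ge2$.

Let $\psi$ take a pair of distinct points $(z,z')\in X_s\times X_{s'}$ to the line which joins them. This is a dominant morphism from an irreducible surface to the dual plane. The lines through a point $[\nu]$ form a line $\nu^*$ of the dual plane. By Lemma \ref{bertini}, $\psi^{-1}(\nu^*)$ is irreducible for almost all $\nu\in W\cap\Sp^{n-1}$.

Next, only finitely many lines meet $X_s$ exclusively in points of the other curves. Indeed, such a line either joins two of the finitely many intersection points, or meets $X_s$ at one of them with multiplicity $d_s$. In the latter case it lies in the tangent cone at that point, because the points of an irreducible curve of degree $d_s\geq2$ have multiplicity less than $d_s$.

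Choose $\nu\in\mathcal G\cap W$ outside all these lines and such that all the sets $\psi^{-1}(\nu^*)$ are irreducible. Let $N\equiv W_\C\cap\nu_\C^\perp$. Then $\dim N=2$ and $Z_s\cap N\subseteq\{0\}$. As $Z_s$ is an algebraic cone, its codimension is at least two.

The set $\mathcal U\cap N$ is not empty. The map $(\xi,a,b)\mapsto([\xi+a\nu],[\xi+b\nu])$ exhibits the part of $Y_{ss'}$ over $\mathcal U\cap N$ as a $\C^*$-bundle over a nonempty Zariski open subset of $\psi^{-1}(\nu^*)$. So this part is connected. Every component of $Y_{ss'}$ maps onto $\mathcal U$ and therefore meets this part. Hence $Y_{ss'}$ is connected.
\end{proof}

\section{The splitting of the symbol $A$}\label{splitsec}

In this section $\nu$ is an Agmon direction with the two properties of Lemma \ref{generic}. The matrices $\Pi_a(\xi)$ and $\Pi_b(\xi)$ are holomorphic functions on $Y_{ss'}$, because they are integrals over small circles around $a$ and $b$. As $Y_{ss'}$ is connected, a polynomial identity between them holds on all of $Y_{ss'}$ as soon as it holds on one sheet over a nonempty open set of real $\xi$.

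\begin{prop}\label{quad}
Every $p_s$ has degree two, and $\Pi_a=\Pi_b$ on $Y_{ss}$.
\end{prop}
\begin{proof}
Suppose that $s\ne s'$, or that $s=s'$ and $d_s\ge4$. For real $\xi\in\mathcal U$ we can then choose distinct upper roots $a$ of $p_s$ and $b$ of $p_{s'}$. By Lemma \ref{proj} and analytic continuation,
\begin{equation}\label{orth}
\Pi_a\Pi_b=0\quad\text{on all of }Y_{ss'}\,.
\end{equation}
In particular, \eqref{orth} also holds at real $\xi$ when one root is upper and the other is lower.

Fix a real $\xi\in\mathcal U$ and a lower root $a^-$ of $p_s$. If $d_s\ge4$, then \eqref{orth} gives $\Pi_{a^-}\Pi_b=0$ for every upper root $b$ of $p$. By \eqref{sums} we get $\Pi_{a^-}=0$, which contradicts Lemma \ref{proj}. So $d_s=2$.

Let $a^+$ be the upper root of $p_s$. Multiply the first equality in \eqref{sums} by $\Pi_{a^-}$ on the left, and the second by $\Pi_{a^+}$ on the right. By \eqref{orth} we obtain
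\[
\Pi_{a^-}=\Pi_{a^-}\Pi_{a^+}=\Pi_{a^+}\,.
\]
This identity continues analytically to $Y_{ss}$.
\end{proof}

We write $P_s(\xi)$ for the common value of $\Pi_a(\xi)$ at the two roots of $p_s$. It is a single-valued holomorphic function on $\mathcal U$.

\begin{prop}\label{const}
There are constant nonzero projections $C_1,\dots,C_r$ of $\C^M$, with $\sum_sC_s=I$ and $C_sC_{s'}=0$ for $s\ne s'$, such that $P_s(\xi)=\operatorname{diag}(C_s,\dots,C_s)$.
\end{prop}
\begin{proof}
Let $\xi_0\notin Z_s$. Some root $a_0$ of $p_s(\xi_0+\tau\nu)$, of multiplicity $\ell\in\{1,2\}$, is not a root of $p/p_s$. For $\xi\in\mathcal U$ near $\xi_0$, a small circle around $a_0$ encloses $\ell$ roots of $p_s$ and no other root of $p$. The integral of $(2\pi i)^{-1}\tau^hA^{-1}q_j$ over this circle equals $\ell P_s(\xi)_{hj}$, and it is holomorphic in a full neighborhood of $\xi_0$. Thus $P_s$ extends holomorphically to $\nu_\C^\perp\setminus Z_s$. Since $Z_s$ has codimension at least two, $P_s$ is entire. By \eqref{hom}, the block $(P_s)_{hj}$ is homogeneous of degree $h-j$. Therefore it vanishes for $h<j$ and is constant for $h=j$.

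Now let $\xi\in\mathcal U$ be real. Let $S$ be the matrix which corresponds to $D_t$ under the isomorphism $\gamma:V_+\to\C^{mM}$. Since $D_t$ preserves each $V_a$, the matrix $S$ commutes with $P_s$. Its blocks satisfy $S_{hj}=\delta_{h+1,j}I$ for $h\le m-2$. We compare the blocks $(h,j)$ of $SP_s$ and $P_sS$ for $h\le m-2$, and use that $P_s$ is block lower triangular. This gives
\[
(P_s)_{h+1,0}=0\,,\qquad(P_s)_{h+1,j}=(P_s)_{h,j-1}\quad(j\ge1)\,.
\]
Hence $P_s=\operatorname{diag}(C_s,\dots,C_s)$ with $C_s\equiv(P_s)_{00}$. The properties of the $C_s$ follow from Lemma \ref{proj}.
\end{proof}

We can now prove the splitting theorem.

\begin{thm}\label{split}
Assume that the set of Agmon directions of $A$ contains a set of positive measure. Then the distinct irreducible factors $p_1,\dots,p_r$ of $\det A$ are quadratic forms. Moreover, there are $\nu\in\Sp^{n-1}$ and a decomposition
\[
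\C^M=\mathcal E_1\oplus\dots\oplus\mathcal E_r
\]
into nonzero subspaces which are invariant under $A(\nu)^{-1}A(\zeta)$ for all $\zeta$. The determinant of the block acting on $\mathcal E_s$ is a constant multiple of $p_s^{\,m\dim\mathcal E_s}$.
\end{thm}
\begin{proof}
Choose $\nu$ by Lemma \ref{generic}. The factors are quadratic by Proposition \ref{quad}. Let $\mathcal E_s$ be the range of $C_s$, and let $B(\zeta)\equiv A(\nu)^{-1}A(\zeta)$.

Let $\xi\in\mathcal U$ be real, let $a$ be a root of $p_s$, and let $\varphi\in V_a$. Then $\gamma\varphi$ lies in the range of $P_s$, so $\varphi(0)\in\mathcal E_s$. Since $V_a$ is invariant under translations in $t$, the function $\varphi$ takes all its values in $\mathcal E_s$. It follows that each $C_s$ maps solutions of \eqref{ode} to solutions. Hence the commutator $[C_s,B(\xi+\nu D_t)]$ annihilates all solutions of \eqref{ode}. This commutator has order at most $2m-1$, because $B(\xi+\tau\nu)$ is monic in $\tau$. The derivatives of order at most $2m-1$ of a solution at $t=0$ are arbitrary, so the commutator is zero. By density, $C_s$ commutes with $B(\zeta)$ for all $\zeta$.

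The determinant of the block on $\mathcal E_s$ divides $\det A$. If it had a factor $p_{s'}$ with $s'\neq s$, then for a root $a$ of $p_{s'}$ the space $V_a$ would contain a nonzero function with values in $\mathcal E_s$. This is impossible. So the determinant is a constant multiple of a power of $p_s$, and its degree is $2m\dim\mathcal E_s$.
\end{proof}

\section{The kernels of the operator $Q(D)^m$}\label{kersec}

Here $M=1$ and $A=Q^m$, where $Q(\zeta)=\zeta\cdot\mathbf a\zeta$ and $\mathbf a$ is a complex symmetric matrix. Let $E_Q$ be the function with $\hat E_Q=-1/Q$. The vector field $w\equiv\mathbf a\nabla E_Q$ is odd, homogeneous of degree $1-n$, and satisfies $\operatorname{div}w=\delta_0$. Its Fourier transform is $-\frac i2\nabla Q/Q$. The curl of the latter is supported at the origin and homogeneous of degree $-2>-n$, so it vanishes. Thus $z_lw_{l'}=z_{l'}w_l$, and
\[
w(z)=z\,k(z)
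\]
with $k$ even, smooth outside the origin, and homogeneous of degree $-n$. Every smooth function $\kappa$ which is homogeneous of degree $-n$ satisfies
\begin{equation}\label{div}
\operatorname{div}(z\kappa)=\Bigl(\int_{\Sp^{n-1}}\kappa\,d\sigma\Bigr)\delta_0\,.
\end{equation}
Hence $\int_{\Sp^{n-1}}k\,d\sigma=1$. Also, $Q(D)[z_lk]=0$ outside the origin. By the Leibniz rule and induction on $m$,
\begin{equation}\label{almansi}
Q(D)^m(gv)=0\quad\text{if }Q(D)v=0\text{ and }g\text{ is a polynomial of degree}\le m-1\,.
\end{equation}

\begin{prop}\label{QK}
The operator $Q(D)^m$ has property {\rm(K)}. Formula \eqref{cdn} also holds in every bounded Lipschitz domain.
\end{prop}
\begin{proof}
Let $H(z,\eta)\equiv k(z)(z\cdot\eta)^m/(m-1)!=\sum_{|\alpha|=m}H_\alpha(z)\eta^\alpha$. If $|\lambda|=m-1$, then $\partial_z^\lambda H$ is divisible by $z\cdot\eta$. We define $k_{\lambda\beta}$ by
\begin{equation}\label{gen}
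\partial_z^\lambda H(z,\eta)=(z\cdot\eta)\sum_{|\beta|=m-1}k_{\lambda\beta}(z)\eta^\beta\,.
\end{equation}
Both sides are homogeneous of degree $1-n$ in $z$, so \eqref{gen} also holds in the sense of distributions. Each $k_{\lambda\beta}$ is a linear combination of functions $z^{\mu'}\partial^\mu k$ with $|\mu'|=|\mu|\le m-1$. So it is even and homogeneous of degree $-n$. We have
\[
z_lz^{\mu'}\partial^\mu k=z^{\mu'}\partial^\mu(z_lk)-\mu_l\,z^{\mu'}\partial^{\mu-e_l}k\,.
\]
By induction on $|\mu|$ and by \eqref{almansi}, it follows that $\mathbf L[z_lk_{\lambda\beta}]=0$ outside the origin.

For a test function $\phi$, polar coordinates give
\[
\Bigl\langle\sum_\alpha\partial^\alpha H_\alpha,\phi\Bigr\rangle=(-1)^m\int_{\Sp^{n-1}}k(\theta)\int_0^\infty\frac{\varrho^{m-1}}{(m-1)!}\,\partial_\varrho^m\phi(\varrho\theta)\,d\varrho\,d\sigma_\theta=\phi(0)\,.
\]
By \eqref{gen} we deduce that $\sum_\beta\partial^\beta\operatorname{div}(zk_{\lambda\beta})=\partial^\lambda\delta_0$. Then \eqref{div} gives $\int_{\Sp^{n-1}}k_{\lambda\beta}\,d\sigma=\delta_{\lambda\beta}$.

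Finally, let $\chi$ be the characteristic function of $\Omega$, and set $u\equiv F-\sum_\alpha H_\alpha*(\chi\,\partial^\alpha F)$ in $\Omega$. By \eqref{gen},
\[
\partial^\lambda u=\partial^\lambda F-\sum_{\beta,l}(z_lk_{\lambda\beta})*(\chi\,\partial_l\partial^\beta F)\,.
\]
We insert $\chi\,\partial_l\partial^\beta F=\partial_l(\chi\,\partial^\beta F)-\nu_l\,\partial^\beta F\,d\sigma$ and use $\operatorname{div}(zk_{\lambda\beta})=\delta_{\lambda\beta}\delta_0$. This yields \eqref{cdn}.
\end{proof}

\begin{prop}\label{QPF}
The operator $Q(D)^m$ has property {\rm(P)} for every direction, and property {\rm(F)} for every bounded domain of class $C^\infty$.
\end{prop}
\begin{proof}
Fix $\nu$. Let $\mathcal P(x)\equiv2t\,k(x)=2\nu\cdot\mathbf a\nabla E_Q(x)$ and
\[
K_j(x)\equiv\frac{(it)^j}{j!}\sum_{l=0}^{m-1-j}\frac{(-t)^l}{l!}\,\partial_t^l\mathcal P(x)\,.
\]
By \eqref{almansi}, $\mathbf LK_j=0$ outside the origin. Let $v(y+t\nu)$ be the convolution of $f$ with $\mathcal P(\cdot+t\nu)$ on $\nu^\perp$. It is smooth up to $t=0$ by Lemma \ref{trace}, applied to $Q(D)$. It has boundary value $f$, as in \eqref{half}. By Taylor's formula,
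\[
u_j=\frac{(it)^j}{j!}\sum_{l=0}^{m-1-j}\frac{(-t)^l}{l!}\,\partial_t^lv=\frac{(it)^j}{j!}f+O(t^m)\,.
\]
This proves (P).

For $\xi\in\nu^\perp\setminus\{0\}$, let $\tau_+$ and $\tau_-$ be the upper and the lower root of $Q(\xi+\tau\nu)$, and let $B_\pm\equiv(\tau-\tau_\pm)^m$. As in \cite{ADN}, let $N_j^\pm$ be the polynomial part of $\tau^{-j-1}B_\pm$. We set
\begin{equation}\label{qj}
q_j\equiv A(\nu)\bigl(N_j^+B_-+N_j^-B_+\bigr)\,,\qquad\text{so that}\quad\frac{q_j}{A}=\frac{N_j^+}{B_+}+\frac{N_j^-}{B_-}\,.
\end{equation}
Since $N_j^+/B_+=\tau^{-j-1}+O(\tau^{-m-1})$ at infinity, equality \eqref{agmon} holds. Moreover, $q_j$ is symmetric in $\tau_+$ and $\tau_-$, and
\[
\tau_++\tau_-=-2\,\xi\cdot\mathbf a\nu/Q(\nu)\,,\qquad\tau_+\tau_-=Q(\xi)/Q(\nu)\,.
\]
So $q_j$ is a homogeneous polynomial of degree $2m-1-j$ in $\zeta$, whose coefficients are smooth functions of $\nu$. Take these coefficients at $\nu(y)$ as the $c_{j\alpha}(y)$ in \eqref{ml}, with no lower order terms and $R_j=0$. By Lemma \ref{trace}, the block $(h,j)$ of $T-I$ has order at most $h-j-1$. Hence $T-I$ is compact on $\mathcal H$.
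\end{proof}

\section{The operators which admit Agmon's potentials}\label{charsec}

The following theorem answers Agmon's question.

\begin{thm}\label{main}
Let $n\ge3$, and let $\mathbf L=A(D)$ be a scalar homogeneous elliptic operator of order $2m$ with complex constant coefficients. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $A=Q^m$ for a complex quadratic form $Q$.
\item[(ii)] {\rm(P)} holds for every direction.
\item[(iii)] {\rm(P)} holds for a set of directions of positive measure.
\item[(iv)] {\rm(F)} holds for every bounded domain of class $C^\infty$.
\item[(v)] {\rm(F)} holds for one bounded domain of class $C^\infty$.
\item[(vi)] {\rm(K)} holds.
\end{enumerate}
\end{thm}
\begin{proof}
By Propositions \ref{QK} and \ref{QPF}, statement (i) implies all the others. Conversely, by Proposition \ref{reduce}, each of (ii)--(vi) implies the hypothesis of Theorem \ref{split}. Since $M=1$, the decomposition in that theorem has a single summand. So $A$ is a constant multiple of $p_1^m$ with $p_1$ quadratic, and the constant can be absorbed in $p_1$.
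\end{proof}

We turn to second order systems. The next theorem shows that allowing arbitrary coefficients in \eqref{ml} gains nothing over the double layer potential of a distinguished coefficient tensor.

\begin{thm}\label{second}
Let $m=1$ and $M\ge1$. Then statements {\rm(ii)}, {\rm(iv)}, {\rm(v)}, {\rm(vi)} of Theorem \ref{main} are equivalent. If they hold, then $A$ splits as in Theorem \ref{split}.
\end{thm}
\begin{proof}
If (K) holds with kernel $k$, then $2(x\cdot\nu)k(x)$ is a kernel as in (P), by \eqref{half}. The kernel $2\nu(y)\cdot(x-y)k(x-y)$ has the form \eqref{ml}. By Lemma \ref{trace}, the principal symbol of its trace operator at $y$ is that of the tangent half-space, namely $I$. So (F) holds in every domain. By Proposition \ref{reduce} and Theorem \ref{split}, it remains to prove that (K) holds if every direction is an Agmon direction.

Let $q_\nu$ be a linear matrix polynomial which satisfies \eqref{agmon}. We set $q_{c\nu}\equiv cq_\nu$ for $c>0$, and $\omega(\zeta,\nu)\equiv A(\zeta)^{-1}q_\nu(\zeta)$. By \eqref{sums} and a real affine change of the variable $\tau$,
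\begin{equation}\label{pm}
\Res_\pm\,\omega(\xi+\tau\nu,\nu)=I\quad\text{for all linearly independent }\xi,\nu\in\R^n\,.
\end{equation}
Comparing with the residue at infinity gives $\omega(\nu,\nu)=2I$. Now exchange $\xi$ and $\nu$ in \eqref{pm} and replace $\tau$ by $1/\tau$. Since $\omega$ is homogeneous of degree $-1$ in $\zeta$, we obtain $\Res_\pm\,\tau^{-1}\omega(\xi+\tau\nu,\xi)=-I$. Thus the function
\[
\Phi(\tau)\equiv\omega(\xi+\tau\nu,\nu)+\tau^{-1}\omega(\xi+\tau\nu,\xi)
\]
satisfies $\Res_\pm\Phi=0$. By \eqref{resfun} and the injectivity of $\gamma$ on $V_\pm$, it has no poles at the roots of $\det A$. It has at most a simple pole at $0$, and $\tau\Phi\to2I$ at infinity. Hence $\tau\Phi(\tau)=2I$. Differentiating at $\tau=0$, we find
\[
\omega(\xi,\nu)=-\frac{d}{d\tau}\Big|_{\tau=0}\omega(\xi+\tau\nu,\xi)\,.
\]
The right-hand side is linear in $\nu$. Therefore $q_\nu(\xi)=\sum_l\nu_lq_{e_l}(\xi)$ for $\xi$ outside finitely many lines, and hence for all $\xi$.

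Define $G_l$ by $\hat G_l\equiv-\frac i2\,\omega(\cdot,e_l)$. It is odd and homogeneous of degree $1-n$, and it solves $\mathbf LG_l=0$ outside the origin. The equality $\omega(\zeta,\zeta)=2I$ gives $\sum_l\partial_lG_l=\delta_0I$. Let $\nu\in\Sp^{n-1}$ and $G_\nu\equiv\sum_l\nu_lG_l$. For $t>0$ the function $2G_\nu(\cdot+t\nu)$ lies in $L^2(\nu^\perp)$, and its Fourier transform is $\Res_+e^{it\tau}\omega(\xi+\tau\nu,\nu)$. By \eqref{pm}, its convolution with a test function $f$ tends to $f$ as $t\to0^+$. Evaluating outside the support of $f$, we see that $G_\nu=0$ on $\nu^\perp\setminus\{0\}$. As $\nu$ is arbitrary, $G_l(z)=z_lk(z)$ for an even matrix function $k$ of degree $-n$. By \eqref{div}, $\int_{\Sp^{n-1}}k\,d\sigma=I$. This is (K).
\end{proof}

As an application, we consider the elastostatic system of a cubic crystal. Here $n=M=3$, $m=1$, and
\[
A_{ll}(\zeta)=c_{44}|\zeta|^2+(c_{11}-c_{44})\zeta_l^2\,,\qquad A_{ll'}(\zeta)=(c_{12}+c_{44})\zeta_l\zeta_{l'}\quad(l\ne l')\,,
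\]
with real constants such that $A(\zeta)$ is positive definite for real $\zeta\ne0$.

\begin{cor}\label{cubic}
A cubic crystal has property {\rm(F)} if and only if it is isotropic, that is $c_{11}-c_{12}=2c_{44}$, or its equations decouple, that is $c_{12}+c_{44}=0$.
\end{cor}
\begin{proof}
In the first case $\mathbf L$ is the Lam\'e system, which has a distinguished coefficient tensor (cf.~\cite[\S4]{Mar}). In the second case it is a diagonal system of scalar second order operators. So (F) holds in both cases.

Conversely, let $\alpha\equiv c_{11}-c_{44}$ and $\beta\equiv c_{12}+c_{44}\ne0$, and assume (F). The projections $C_s$ commute with all the matrices $A(\zeta')^{-1}A(\zeta)$. If $\alpha\ne0$, the diagonal matrix $A(e_1)^{-1}A(e_2)$ has distinct eigenvalues, so $C_s$ is diagonal. If $\alpha=0$, then $A(e_1)$ is a multiple of $I$. So $C_s$ commutes with the matrices $e_le_{l'}^T+e_{l'}e_l^T$, $l\ne l'$, and with their squares, and again it is diagonal. In both cases $C_s$ commutes with $A(e_1)$, hence with every $A(\zeta)$. Since $\beta\ne0$, it follows that $C_s=I$.

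Thus $\det A$ is the cube of a positive quadratic form. By cubic symmetry, $\det A$ is a multiple of $|\zeta|^6$. On the other hand,
\[
\det A=c_{44}^2c_{11}|\zeta|^6+c_{44}(\alpha^2-\beta^2)|\zeta|^2\sum_{l<l'}\zeta_l^2\zeta_{l'}^2+(\alpha-\beta)^2(\alpha+2\beta)\zeta_1^2\zeta_2^2\zeta_3^2\,.
\]
The last two coefficients must vanish. This forces $\alpha=\beta$, which is isotropy.
\end{proof}

\begin{rem}\label{last}
Two limitations should be noted. First, a single Agmon direction does not imply \eqref{power}. For $\Delta(\Delta+\partial_n^2)$ and $\nu=e_n$, the roots are $\pm i|\xi|$ and $\pm i|\xi|/\sqrt2$. Use \eqref{qj} with $B_\pm$ the monic polynomials whose roots are the upper and the lower roots. The resulting $q_j$ are even in $|\xi|$, hence polynomials, so $e_n$ is an Agmon direction.

Second, for systems the splitting in Theorem \ref{split} is necessary but not sufficient. The system $\Delta^m-2\nabla\Delta^{m-1}\operatorname{div}$ reported in \cite[\S1]{AMMM} has determinant $\pm|\zeta|^{2mn}$. However, it has the solutions $t^m\nabla e^{i\xi\cdot y-|\xi|t}$, whose Dirichlet data vanish. By Lemma \ref{proj} it has no Agmon direction.
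\end{rem}

\end{document}
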